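\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}

\begin{document}

\title{Proof of a Periodic-Orbit Hierarchy for Hydrogen in Strong Crossed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hierarchy of periodic orbits found numerically in the
hydrogen atom in crossed electric and magnetic fields exists around the
fundamental orbit $S^+$, and that the actions of these orbits determine the
action variables. The result holds for all but countably many energies in an
explicit strong-field range that extends above the classical ionization
threshold.
\end{abstract}

\maketitle

Much of what is known about a non-integrable Hamiltonian system is learned
from its periodic orbits (POs). They are a starting point of celestial
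mechanics \cite{Poincare}, they carry the semiclassical theory of spectra
\cite{Gutzwiller}, and they anchor the families of tori in multidimensional
maps \cite{Lange}. Beyond two degrees of freedom, however, statements about
their organization in a given strongly coupled system usually rest on a finite
list of computed orbits.

The hydrogen atom in crossed fields is a case in point. Gekle, Main, Bartsch,
and Uzer \cite{Gekle1,Gekle2} found numerically that its POs form a hierarchy.
Two fundamental periodic orbits (FPOs) $S^\pm$ \cite{Floethmann} organize a
planar family $T_2^{\rm p}$ and a non-planar family $T_2^{\rm n}$ of 2-torus
POs, and these organize 3-torus POs. They recognized an organizing center by
three criteria. As a family approaches it, (i) the winding ratio tends to the
value set by the stability angle of the center, (ii) the action variables
along the center tend to those of the center, and (iii) the transverse action
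variable tends to zero. Analytic work on this atom treats weak fields by
averaging \cite{Pauli,Cushman,Berglund,Efstathiou}. General theorems produce
POs near a stable orbit \cite{BirkhoffLewis,Moser} or near lower-dimensional
tori \cite{Berti,Bambusi}, but they assume stability, non-resonance, and
twist. To our knowledge these hypotheses have not been proved for strong
crossed fields. We prove them here for $S^+$, and we derive the three levels of
the hierarchy together with error bounds for the three criteria.

In atomic units, and with the magnetic field along $z$ scaled to one, the
Hamiltonian is
\begin{equation}
 H=\frac{\mathbf p^2}{2}-\frac1r+\frac{xp_y-yp_x}{2}+\frac{x^2+y^2}{8}-Fx .
\end{equation}
We consider the energies $E<0$ and electric fields $F\ge0$ with
\begin{equation}
 |E|^{-3}+3F^2E^{-4}\le 2/3 .
 \label{region}
\end{equation}
For $F=0.5$ this includes all $E\le-1.33$. It thus contains the ionization
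threshold $-2\sqrt F$ and the energies $E=-1.5$ and $E=-1.4$ of
Refs.~\cite{Gekle1,Gekle2}.

The FPOs $S^\pm$ are the continuations of the circular orbits of positive and
negative angular momentum that lie in the plane $z=0$ for $F=0$. Because of the
symmetry $z\to-z$, a stable FPO has one stability angle $2\pi\alpha_1$ in the
plane and one, $2\pi\alpha_2$, perpendicular to it. Suppose that
$1,\alpha_1,\alpha_2$ are rationally independent. Then for every $K$ the
Poincar\'e map has a Birkhoff normal form \cite{Arnold}
$\Phi=\Phi_K\circ\Psi$ in canonical coordinates $Z=(Z_1,Z_2)$,
$Z_j\in\mathbb R^2$. Here $\Psi={\rm id}+O(|Z|^{2K})$, while $\Phi_K$ conserves
the actions $I_j=|Z_j|^2/2$ and advances the conjugate angles $\theta_j$ by
$2\pi\partial_jG$, where
\begin{equation}
 G(\mathbf I)=\boldsymbol\alpha\cdot\mathbf I
 +\tfrac12\mathbf I\cdot M\mathbf I+\dots
\end{equation}
is a polynomial of degree $K$. We call $M$ the twist matrix.

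A family of POs is labeled by the set $J$ of excited modes: $J=\{1\}$ for
$T_2^{\rm p}$, $J=\{2\}$ for $T_2^{\rm n}$, and $J=\{1,2\}$ for the 3-torus
POs. Given integer winding numbers $\mathbf w=(w_0,(w_i)_{i\in J})$, let
$\mathbf I(\mathbf w)$ be the small solution of $\partial_iG=w_i/w_0$ for
$i\in J$, with $I_j=0$ for $j\notin J$. Fix $\gamma>1$. We call $\mathbf w$
admissible if, at $\mathbf I=\mathbf I(\mathbf w)$,
\begin{align}
 w_0^{-\gamma}\le I_i&\le w_0^{-1/\gamma} &&(i\in J),\label{adm1}\\
 {\rm dist}(w_0\,\partial_jG,\mathbb Z)&\ge w_0^{-\gamma} &&(j\notin J).
 \label{adm2}
\end{align}
We will see that (\ref{adm2}) excludes a vanishing fraction of the vectors that
obey (\ref{adm1}). Our results are the following.

(A) \emph{Throughout the region (\ref{region}) the FPO $S^+$ exists, avoids the
nucleus, depends analytically on $E$ and $F$, and is linearly stable, with
$\frac12<\alpha_{1,2}<1$.}

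(B) \emph{For each $F$ and all but countably many $E$ in (\ref{region}), the
numbers $1,\alpha_1,\alpha_2$ are rationally independent, and $M_{11}$,
$M_{22}$, and $\det M$ are nonzero.}

(C) \emph{At each such energy, let $N\ge1$ be given and $K$ be large enough.
Then for every $J$ and every admissible $\mathbf w$ with large $w_0$ there are
at least $|J|+1$ POs with winding numbers $\mathbf w$. They lie within
$O(w_0^{-N})$ of the torus $\mathbf I=\mathbf I(\mathbf w)$, and their actions
are
\begin{equation}
 S(\mathbf w)=w_0S_0+2\pi\Big[\sum_{i\in J}w_iI_i-w_0G(\mathbf I)\Big]
 +O(w_0^{-N}),
 \label{action}
\end{equation}
where $S_0$ is the action of $S^+$. For $j\notin J$ they have stability
eigenvalues within $O(w_0^{-N})$ of $\exp(\pm2\pi iw_0\partial_jG)$.}

Statement (A) carries the argument to strong fields. Once it is known,
analyticity reduces (B) to a weak-field calculation.

We begin the proof of (A) with the planar subsystem. Put $x+iy=u^2$ with
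$u=u_1+iu_2$, and $dt=\kappa r\,ds$ (the Levi-Civita transformation). We choose
the constant $\kappa$ so that $u(s+\pi)=-u(s)$. Complex numbers are also read
as plane vectors, with products $u\cdot v$ and $u\times v=u_1v_2-u_2v_1$. With
\begin{equation}
 \mu=\kappa^2|E|/2,\quad \beta=\kappa,\quad f=\kappa^2F,\quad \delta=1-\mu,
\end{equation}
the equation of motion and the energy relation become
\begin{gather}
 \Lambda u\equiv-u''-\mu u=-i\beta|u|^2u'+C(u),\label{eom}\\
 |u'|^2+\mu|u|^2+\tfrac12u\cdot C(u)=\kappa^2/2,\label{energy}
\end{gather}
where $C(u)=f(-u_1^3,u_2^3)$. Let $\av{\cdot}$ be the mean over $s$ and
$\|\cdot\|$ the root mean square. Let $\cT$ be the symmetric four-linear form
with
\[
 \cT(u,u,u,u)=\av{\beta|u|^2u\times u'+f(u_2^4-u_1^4)} .
\]
Then (\ref{eom}) says that $\av{v\cdot\Lambda u}=\cT(u,u,u,v)$ for all $v$, and
\begin{multline}
 3\cT(u,u,v,v)=\beta\av{|u|^2v\times v'+2(u\cdot v)\,v\times u'}\\
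 +3f\av{u_2^2v_2^2-u_1^2v_1^2}.
 \label{Tuuvv}
\end{multline}

Only odd harmonics occur in $u$. As in Galerkin existence proofs \cite{Urabe},
we treat the lowest ones exactly and bound the rest. We call
$a=c_1e^{is}+\bar c_2e^{-is}$ a low function. For it
\begin{equation}
 \cT(a,a,a,a)=\|a\|^2\av{a\cdot\sP a},\quad
 \sP=\begin{pmatrix}\beta&-\frac32f\\-\frac32f&-\beta\end{pmatrix},
 \label{low}
\end{equation}
where $\sP$ acts on $(c_1,c_2)$. Its eigenvalues are $\pm\Omega$, with
$\Omega=(\beta^2+9f^2/4)^{1/2}$. Let $D$ be the plane of low functions
orthogonal to $a$ and $a'$, which is the Hermitian complement of $(c_1,c_2)$.
Since $\sP$ is traceless, (\ref{low}) gives for $d\in D$
\begin{equation}
 \cT(a,a,a,d)=\tfrac12\|a\|^2\av{d\cdot\sP a},\quad \cT(a,a,d,d)=0 .
 \label{cancel}
\end{equation}
The second identity is the reason why the orbit is stable for every ratio of
the fields.

We call $g$ high if it contains only odd harmonics $|k|\ge3$, and we put
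$\|g\|_*=\|g'\|/3\ge\|g\|$. Then $\av{g\cdot\Lambda g}\ge(8+\delta)\|g\|_*^2$.
The Cauchy--Schwarz inequality for the Fourier series gives
$|g|^2\le9(\pi^2/4-2)\|g\|_*^2\le4.21\|g\|_*^2$. For
$\|a\|=\|d\|=\|g\|_*=1$ and $d\in D$ we claim that
\begin{subequations}\label{bounds}
\begin{align}
 |\cT(a,a,a,g)|&\le(\beta+f)/2\le0.61\,\Omega,\label{b1}\\
 |\cT(a,a,g,g)|&\le(8\beta+6f)/3\le3\,\Omega,\label{b2}\\
 |\cT(a,g,g,g)|&\le2.91(3\beta+f)\le9\,\Omega,\label{b3}\\
 |\cT(g,g,g,g)|&\le4.21(3\beta+f)\le13\,\Omega,\label{b4}\\
 3|\cT(a,a,d,g)|&\le\beta+3f/4\le1.12\,\Omega.\label{b5}
\end{align}
\end{subequations}
The last step in each line is again Cauchy--Schwarz. From $|a|^2+|a'|^2=2$ we
have $|a|^2\le2$ and $|a||a'|\le1$, so (\ref{Tuuvv}) gives (\ref{b2}). At $u=g$
the right side of (\ref{eom}) is bounded by $|g|^2(\beta|g'|+f|g|)$, which
gives (\ref{b3}) and (\ref{b4}).

In (\ref{b1}) and (\ref{b5}) only the third harmonics of that right side at
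$u=a$ contribute. Up to sign and conjugation, the magnetic term has the
coefficients $\beta(c_1^2c_2,c_1c_2^2)$, of norm
$\beta|c_1c_2|\le\beta/2$. Their derivative along $d$, which is
$(-\bar c_2,\bar c_1)$ up to a phase, has norm
$\beta(|c_1|^6+|c_2|^6)^{1/2}\le\beta$. For the electric term write
$a_j={\rm Re}(X_je^{is})$, so that $|X_1|^2+|X_2|^2=2$. Its third harmonics
have norm $f[(|X_1|^6+|X_2|^6)/32]^{1/2}\le f/2$, and their derivative along
$d$ has norm $3f|X_1X_2|/4\le3f/4$. This proves (\ref{bounds}).

A symmetric multilinear form on a Hilbert space has the same norm as its
restriction to equal arguments \cite{Banach}. Hence (\ref{b1})--(\ref{b4})
remain true when the low arguments, or the high ones, differ from each other.
All five bounds also hold for the magnetic and electric parts of $\cT$
separately.

Now split a solution of (\ref{eom}) and (\ref{energy}) into low and high
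parts, $u=a+h$, and define
\[
 \varepsilon=\Omega\|a\|^2,\quad \eta=\|h\|_*/\|a\|,\quad
 \varepsilon\cos\psi=\av{a\cdot\sP a}.
\]
We will show that in the region (\ref{region}) a solution that satisfies
\begin{equation}
 \mu\le1,\quad \varepsilon\le3/8,\quad \eta\le0.06,\quad \cos\psi\ge0
 \label{trap}
\end{equation}
satisfies all four inequalities strictly and is nondegenerate.

Testing (\ref{eom}) with $h$ gives
\begin{equation}
 8\eta\le\varepsilon(0.61+9\eta+27\eta^2+13\eta^3)\le0.469,
 \label{eta}
\end{equation}
so $\eta<0.06$. The part of $\sP a$ orthogonal to $a$ lies in $D$ and has norm
$\Omega\|a\||\sin\psi|$. Testing with it gives
\begin{equation}
 \tfrac12|\sin\psi|\le1.12\eta+9\eta^2+9\eta^3\le0.1016,
 \label{psi}
\end{equation}
so $\cos\psi\ge0.979$. Let $\cT_k$ be the value of $\cT$ on $k$ arguments $h$
and $4-k$ arguments $a$. Testing with $a$, and using
$\av{h\cdot\Lambda h}=\cT_1+3\cT_2+3\cT_3+\cT_4$, we get
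\begin{align*}
 \delta\|a\|^2&=\cT_0+3\cT_1+3\cT_2+\cT_3\\
 &=\cT_0+3\av{h\cdot\Lambda h}-6\cT_2-8\cT_3-3\cT_4 .
\end{align*}
In the second line the terms after $\cT_0$ add up to at least
$[24-\varepsilon(18+72\eta+39\eta^2)]\|h\|_*^2\ge0$. The first line bounds
$\delta$ from above. Thus
\begin{equation}
 0.979\,\varepsilon\le\delta\le1.145\,\varepsilon,\qquad 0.57\le\mu<1 .
 \label{delta}
\end{equation}
The magnetic part of $\cT(u,u,u,u)$ is at most $1.22\,\varepsilon\|a\|^2$ by
(\ref{bounds}), whereas the whole equals
$\av{u\cdot\Lambda u}\ge\delta\|a\|^2$. Therefore
\begin{equation}
 \av{u\cdot C(u)}\ge-0.241\,\varepsilon\|a\|^2\ge-0.091\|a\|^2 .
 \label{uC}
\end{equation}
The mean of (\ref{energy}) now gives $\kappa^2/2\ge(0.95+\mu)\|a\|^2$, that is,
\[
 \varepsilon^2\le\frac{2\mu^3}{(0.95+\mu)^2}
 \Big(\frac1{|E|^3}+\frac{9\mu F^2}{2E^4}\Big).
\]
If $\varepsilon=3/8$, then $\mu\le0.633$ by (\ref{delta}), and by
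(\ref{region}) the right side is at most $0.135<(3/8)^2$. Hence
$\varepsilon<3/8$.

Solutions are critical points of the fixed-energy action, regarded as a
function of $u$ and $\kappa$. Its second variation under $u\to u+v$,
$\kappa\to\kappa(1+\tau)$ is a positive multiple of
\[
 \mathcal Q=Q(v)-2\tau\av{u'\cdot v'+(\mu u+C(u))\cdot v}+\tau^2\|u'\|^2,
\]
where $Q(v)=\av{v\cdot\Lambda v}-3\cT(u,u,v,v)$. We restrict $\mathcal Q$ to
$v=d+g-\tau u/2$ with $d\in D$ and $g$ high. This subspace has codimension two.
The bilinear form of $Q$ obeys $Q(u,v)=-2\av{v\cdot\Lambda u}$, so that
\begin{gather*}
 \mathcal Q=Q(d+g)-2\tau\av{(2\mu u+C(u))\cdot(d+g)}+R\tau^2,\\
 R=\|u'\|^2+2\mu\|u\|^2+\tfrac12\av{u\cdot\Lambda u}+\av{u\cdot C(u)}.
\end{gather*}
By (\ref{delta}) and (\ref{uC}), $R\ge2\|a\|^2$. From (\ref{cancel}) and
(\ref{bounds}) we obtain, for $\|d\|=\|g\|_*=1$,
\begin{align*}
 Q(d)&\ge\delta-\varepsilon(2.24\eta+9\eta^2)\ge0.812\,\varepsilon,\\
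 |Q(d,g)|&\le\varepsilon(1.12+18\eta+27\eta^2)\le2.298\,\varepsilon,\\
 Q(g)&\ge8+\delta-\varepsilon(9+54\eta+39\eta^2)\ge3.72 .
\end{align*}
The first line uses (\ref{b5}) with $a$ and $d$ interchanged. The estimates
that led to (\ref{psi}) and (\ref{eta}) also give
\begin{align*}
 |\av{(2\mu u+C(u))\cdot d}|&\le(\tfrac12+0.1016)\varepsilon\|a\|
 \le0.61\,\varepsilon\|a\|,\\
 |\av{(2\mu u+C(u))\cdot g}|&\le(2\eta+0.469)\|a\|\le0.59\|a\| .
\end{align*}
Minimizing over $\tau$, we find for arbitrary $d$ and $g$
\begin{equation}
 \mathcal Q\ge0.74\,\varepsilon\|d\|^2-2(2.48\,\varepsilon)\|d\|\|g\|_*
 +3.54\|g\|_*^2 .
\end{equation}
This is positive definite, because $2.48^2\varepsilon<2.31$ and
$0.74\times3.54>2.61$. The index and nullity of $\mathcal Q$ therefore add up
to at most two. The time shift $v=u'$ is a null direction, and $v=u$, $\tau=0$
is a negative one. So the index and the nullity both equal one.

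The null direction is absent among functions with real Fourier coefficients. In
that class the implicit function theorem continues each solution obeying
(\ref{trap}) analytically in $E$ and $F$. These solutions form a compact set
when $(E,F)$ stays in a compact set: $\kappa$ is bounded above and below by
(\ref{delta}), $u$ and its derivatives are bounded by (\ref{trap}) and
(\ref{eom}), and (\ref{energy}) excludes $u=0$. For $F=0$ and large $|E|$ the
circular orbit $u\propto e^{is}$ obeys (\ref{trap}). Since the inequalities
never become equalities, it extends to an analytic family over the simply
connected region (\ref{region}). This family is $S^+$.

We next determine its shape. We have
$\av{a\cdot\sP a}=\beta\av{a\times a'}+\frac32f\av{a_2^2-a_1^2}$, and so
\begin{equation}
 \beta\av{a\times a'}-3f\av{a_1^2}\ge\varepsilon(\cos\psi-1)
 \ge-0.021\,\varepsilon .
 \label{a1}
\end{equation}
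Thus $fa_1^2\le2f\av{a_1^2}\le0.681\,\varepsilon$. Also
$fh_1^2\le0.011\,\varepsilon$, whence
\begin{equation}
 fu_1^2\le0.52<\mu .
 \label{u1}
\end{equation}
Real Fourier coefficients imply $u_1'=u_2=0$ at $s=0$ and $u_1=u_2'=0$ at
$s=\pi/2$. In components, (\ref{eom}) reads
\begin{align*}
 u_1''&=-(\mu-fu_1^2)u_1-\beta ru_2',\\
 u_2''&=-(\mu+fu_2^2)u_2+\beta ru_1' .
\end{align*}
Neither component can vanish identically, since the other would then vanish
too. Suppose that $u_1'\le0\le u_2'$ on $[0,\pi/2]$. Then both components are
nonnegative and concave there. It follows that $u_1>0$ and $u_1''<0$ on
$[0,\pi/2)$, and that $u_2>0$ and $u_2''<0$ on $(0,\pi/2]$. The supposition
therefore survives small changes of the parameters. It is also a closed
condition, and it holds for the circle, so it holds throughout (\ref{region}).
In particular $u$ and $u'$ never vanish. On the half orbit $0<t<T/2$, where $T$
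is the period, we have $y>0$ and $\dot x<0$, and the polar angle increases from
$0$ to $\pi$.

Stability in the plane now follows from oscillation theory. Write
$v=\xi\hat n+\lambda u'$, where $\hat n$ is the unit normal to the curve $u$.
Completing the square gives
\[
 \mathcal Q=\av{\xi'^2-q\xi^2}+\av{|u'|^2(\lambda'-\tau+\tilde q\xi)^2}
\]
with $\pi$-periodic $q$ and $\tilde q$. Here $\xi''+q\xi=0$ is the usual
equation of normal displacement at fixed energy \cite{Birkhoff}. We use the
following fact about a Hill operator $-d^2/ds^2-q$ \cite{Magnus}. If its two
lowest antiperiodic eigenvalues are negative and its second periodic eigenvalue
is positive, then the equation is stable, with rotation number in
$(\frac12,1)$.

Antiperiodic $v$ correspond to periodic $\xi$, and $\lambda'-\tau$ is then an
arbitrary periodic function. Our count of index and nullity thus says that the
second periodic eigenvalue is positive. Constant vectors $v$ give antiperiodic
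$\xi$. For them (\ref{Tuuvv}) and (\ref{a1}) yield
\begin{align*}
 \av{\xi'^2-q\xi^2}&\le Q(v)\le
 -\big(\mu+\beta\av{u\times u'}-3f\av{u_1^2}\big)|v|^2\\
 &\le-(\mu-0.04\,\varepsilon)|v|^2,
\end{align*}
since $h$ changes the bracket by at most
$3(\beta+f)\|h\|_*^2\le0.014\,\varepsilon$. Two antiperiodic eigenvalues are
therefore negative, and $\frac12<\alpha_1<1$.

We now restore the third degree of freedom. A small displacement from the plane
obeys
\begin{equation}
 \ddot z+z/r^3=0 .
 \label{vertical}
\end{equation}
We compare it with the planar equations
\begin{equation}
 \ddot x+x/r^3=F-\dot y,\qquad \ddot y+y/r^3=\dot x .
 \label{planar}
\end{equation}
For $\rho=r\dot r$ and $\ell=x\dot y-y\dot x$ they give
$\dot\rho=2E+1/r+3Fx-\ell$ and $\dot\ell=\rho-Fy$. Hence
\begin{equation}
 \ddot\rho+(r^{-3}+1)\rho=F(3\dot x+y),
 \label{rho}
\end{equation}
with $\rho=0$ at $t=0$ and $t=T/2$.

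We claim that $\rho>0$ on the half orbit when $F>0$. The circular orbit has
angular velocity $\omega>1$ with $\omega^2-\omega=r^{-3}$. By (\ref{rho}),
$\rho/F$ tends in $C^1$ to $(3\omega-1)y/(\omega-1)$ as $F\to0$, so the claim
holds for small $F$. Suppose next that $\rho\ge0$. Then $x/r^3$ decreases
strictly while $x>0$ and is negative afterwards. The function $\dot x+y$
vanishes at both ends of the half orbit, and its derivative $F-x/r^3$ changes
sign once, from negative to positive. So $\dot x+y<0$, and (\ref{rho}) gives
$\ddot\rho<0$. Then $\rho$ is positive, with nonzero slopes at the ends. The
claim is thus both open and closed in $F$, and it holds throughout.

The second and third periodic eigenvalues of $-d^2/dt^2-r^{-3}$ are positive on
the circular orbit. If one of them vanished, (\ref{vertical}) would have a
periodic solution of one of two kinds. The first kind is odd and positive on
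the half orbit. Multiplying the second equation (\ref{planar}) by $z$ and
integrating over the half orbit would give $\int z\dot x\,dt=0$, which is
impossible. The second kind is even, with $z(0)>0$ and one zero on the half
orbit, where (\ref{vertical}) forces $\dot z<0$. The first equation
(\ref{planar}) would give
\[
 F\int z\,dt+\int y\dot z\,dt=0 .
\]
The second term is negative. The first is not positive, because
$\int zr^{-3}dt=0$ and $r$ does not decrease. Both eigenvalues therefore stay
positive.

As antiperiodic trial functions we take $u_1(t)$ and $u_2(t)$, which have
opposite parity. We have $\dot u_1^2+\dot u_2^2=(E+Fx+1/r)/2r$ and
$u_{1,2}^2=(r\pm x)/2$, while (\ref{planar}) gives $\oint xr^{-3}dt=FT$. Hence
\[
 \oint\Big(\dot u_{1,2}^2-\frac{u_{1,2}^2}{r^3}\Big)dt
 \le\oint\frac{E+F(x\mp r)}{2r}\,dt<0,
\]
because $F(x+r)=2Fu_1^2<|E|$ by (\ref{u1}). It follows that
$\frac12<\alpha_2<1$, which completes the proof of (A).

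To prove (B), fix $F$. By (A), the $\alpha_j$ are analytic on an energy
interval that is unbounded below. The entries of $M$ are analytic functions
divided by the small denominators $1-e^{2\pi i\mathbf k\cdot\boldsymbol\alpha}$.
Because of the symmetry $z\to-z$, only $\pm\mathbf k=(1,0)$, $(3,0)$, and
$(1,\pm2)$ occur. It is therefore enough to show that no resonance relation
holds identically, and that none of $M_{11}$, $M_{22}$, and $\det M$ vanishes
identically. We check this as $E\to-\infty$.

Rescale the energy to $-\frac12$, which multiplies $M$ by a positive factor.
The magnetic and electric fields become $2b$ and $2b\chi$, where
$b=\frac12(-2E)^{-3/2}$ and $\chi=F(-2E)^{-1/2}$ both tend to zero. Near the
circular orbit the Poincar\'e map is analytic in $(b,\chi)$ and has the form
${\rm id}+bY+O(b^2)$. The vector field $Y$ is Pauli's averaged motion
\cite{Pauli}. If $\mathbf L$ is the angular momentum and $\mathbf A$ the scaled
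Runge--Lenz vector, the vectors $\mathbf L\pm\mathbf A$ precess rigidly with
the common frequency $b(1+9\chi^2)^{1/2}$.

The FPO continues a nondegenerate zero of $Y$, so it is analytic at $b=\chi=0$.
The nonlinear terms of the map are $O(b)$, and each of the above denominators
is $b$ times a nonvanishing analytic function. Hence $\boldsymbol\alpha$ and
$M$ are analytic there too, and their terms of first order in $b$ are those of
$Y$. The rigid precession has equal frequencies and no twist. Thus
$(\alpha_1-\alpha_2)/b^2$ and $M/b^2$ are analytic at $b=\chi=0$, and their
limits can be computed with $\chi=0$.

For $\chi=0$ we use the Kepler actions $I_0=L_z$, $I_1=n-|\mathbf L|$, and
$I_2=|\mathbf L|-L_z$, where $n=I_0+I_1+I_2$ is the principal action. Averaging
the diamagnetic term over the Kepler ellipse gives the known expression
\cite{Solovev}
\[
 H=-\frac1{2n^2}+bI_0+\frac{b^2n^2}{4}(n^2+I_0^2+4A^2-5A_z^2)+O(b^4).
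\]
Here $A^2=2nI_1-I_1^2$ and $A_z^2=A^2\sin^2\iota\,\sin^2(\theta_2-\theta_1)$,
with $\cos\iota=I_0/(I_0+I_2)$. Up to second order in $I_1$ and $I_2$, the part
of $4A^2-5A_z^2$ that is independent of the angles is
$8nI_1-4I_1^2-10I_1I_2$. The term in $\cos2(\theta_2-\theta_1)$ is quartic in
$Z$ and does not enter $M$. Up to a constant, $G$ is $-I_0$ on the energy
shell. With $\sigma=I_1+I_2$, the equation $H=-\frac12$ gives
\begin{multline*}
 n=1-b(1-\sigma)+b^2\big[\tfrac54(1-\sigma)^2+\tfrac34-\sigma\\
 -2I_1+I_1^2+\tfrac52I_1I_2\big]+O(b^3).
\end{multline*}
From $G=\sigma-n+{\rm const}$ we read off, with errors $O(b^3)$,
\begin{gather}
 \alpha_1=1-b+\tfrac{11}2b^2,\qquad \alpha_2=1-b+\tfrac72b^2,\nonumber\\
 M=-\frac{b^2}{2}\begin{pmatrix}9&10\\10&5\end{pmatrix}.
 \label{twist}
\end{gather}
The diagonal entries and the determinant are nonzero. Along the line of fixed
$F$ we thus have $\alpha_2-1\sim-b$ and $\alpha_1-\alpha_2\sim2b^2$. An
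identity $k_0+k_1\alpha_1+k_2\alpha_2=0$ would require, in turn,
$k_0+k_1+k_2=0$, $k_1+k_2=0$, and $k_1=0$. So each of the countably many
degeneracies excluded in (B) occurs only at isolated energies, and (B) is
proved.

We turn to the upper two levels of the hierarchy. The proof of (C) follows the
method of Birkhoff and Lewis \cite{BirkhoffLewis,Moser}, with a non-resonance
condition on the unexcited mode as in Refs.~\cite{Berti,Bambusi}. With
$\Psi_k=\Phi_K^{-k}\circ\Psi\circ\Phi_K^k$ we have
\[
 \Phi^{w_0}=\Phi_K^{w_0}\circ\Psi_{w_0-1}\circ\dots\circ\Psi_0 .
\]
For $k\le w_0$ the maps $\Phi_K^{\pm k}$ conserve $|Z|$, and their first two
derivatives are $O(w_0^2)$. In the region $|Z|^2=O(w_0^{-1/\gamma})$ the
difference $\Phi^k-\Phi_K^k$ is therefore bounded in $C^1$ by a fixed power of
$w_0$ times $w_0^{-(2K-1)/2\gamma}$. We call such a quantity negligible: it can
be made smaller than any given power of $1/w_0$ by the choice of $K$.

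Use the coordinates $(\theta_i,I_i)$ for $i\in J$ and $Z_j$ for $j\notin J$.
Restrict $I_i-I_i(\mathbf w)$ and $Z_j$ to be smaller than $w_0^{-\gamma-3}$.
By (\ref{adm1}), the change to these coordinates costs only a fixed power of
$w_0$. Let a hat denote the image under $\Phi^{w_0}$. For given angles we solve
\begin{equation}
 \hat\theta_i=\theta_i+2\pi w_i\quad(i\in J),\qquad
 \hat Z_j=Z_j\quad(j\notin J)
 \label{closing}
\end{equation}
for $I_i$ and $Z_j$. With $\Phi_K$ in place of $\Phi$, the solution is the
torus $\mathbf I(\mathbf w)$, and the Jacobian there is block diagonal. One
block is $2\pi w_0(\partial_i\partial_{i'}G)_{i,i'\in J}$, which is invertible
by (B). The other is the rotation by $2\pi w_0\partial_jG$ minus the identity.
By (\ref{adm2}) the inverse Jacobian is $O(w_0^\gamma)$, and the Jacobian
varies by only $O(w_0^{-\gamma-1})$ over our neighborhood. The contraction
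principle therefore gives a unique solution of (\ref{closing}) for $\Phi$
itself. It depends smoothly on the angles and defines a $|J|$-torus $\Gamma$ at
negligible distance from $\mathbf I(\mathbf w)$.

Let $\vartheta=I_1d\theta_1+I_2d\theta_2$, which is a smooth form in $Z$.
Define $V$ by $\Phi^*\vartheta-\vartheta=dV$ and $V(0)=0$, and put
$W=\sum_{k=0}^{w_0-1}V\circ\Phi^k$. On $\Gamma$, (\ref{closing}) gives
\[
 dW=\sum_{i\in J}(\hat I_i-I_i)\,d\theta_i .
\]
The critical points of $W$ on $\Gamma$ are thus periodic points with winding
numbers $\mathbf w$. By Lusternik--Schnirelmann theory, a function on a
$|J|$-torus has either $|J|+1$ distinct critical values or infinitely many
critical points. Since $W$ is constant along a PO, there are at least $|J|+1$
distinct POs.

The action of such a PO is $w_0S_0+W$. Up to negligible terms
$V=2\pi(\mathbf I\cdot\nabla G-G)$, which gives (\ref{action}). Its stability
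matrix differs negligibly from that of $\Phi_K^{w_0}$, whose norm is $O(w_0)$.
Eigenvalues are H\"older continuous functions of a matrix, so they also differ
negligibly. This proves (C).

If the winding numbers have no common divisor and the POs are nondegenerate,
each PO has $w_0$ points, all on $\Gamma$ by uniqueness. The parity of their
Morse index is fixed by the sign of $\det(D\Phi^{w_0}-1)$, which is constant
along the PO. Since $\Gamma$ has Euler characteristic zero, the number of POs
is even. There are then at least four 3-torus POs, in agreement with the
quartets of Refs.~\cite{Kook,Gekle1}.

It remains to see that the families are well populated. For $J=\{1,2\}$
condition (\ref{adm2}) is empty, and each large $w_0$ has of order
$w_0^{2-2/\gamma}$ admissible vectors. Summing over prime $w_0$ and taking
$\gamma$ large, we find at least $S^{3-o(1)}$ primitive 3-torus POs with action
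below $S$. For $J=\{i\}$, the gradient of $w_0\partial_jG$ with respect to
$(w_0,w_i)$ tends to $(\alpha_j-c\alpha_i,c)$ as $\mathbf I\to0$, where
$c=M_{12}/M_{ii}$. By (B), one of its components is irrational. On any fixed
number of consecutive lattice points in that direction, $w_0\partial_jG$
differs by $o(1)$ from an arithmetic progression with this irrational step.
Such progressions are equidistributed modulo one, uniformly in their starting
point. The fraction of vectors that obey (\ref{adm1}) but violate (\ref{adm2})
therefore tends to zero as the bound on $w_0$ grows.

The action variables can now be recovered from the POs alone. For neighboring
admissible vectors define, in the spirit of Ref.~\cite{Gekle2},
\begin{align*}
 2\pi\tilde I_i&=S(\mathbf w+\mathbf e_i)-S(\mathbf w)\qquad(i\in J),\\
 2\pi w_0\tilde I_0&=S(\mathbf w)-2\pi\sum_{i\in J}w_i\tilde I_i ,
\end{align*}
where $\mathbf e_i$ raises $w_i$ by one. The bracket in (\ref{action}) is $w_0$
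times the Legendre transform of $G$ at the ratios $w_i/w_0$. That transform has
gradient $\mathbf I$ and bounded second derivatives. Hence, whichever POs of
the multiplets are used,
\begin{equation}
 \tilde I_i=I_i+O(w_0^{-1}),\quad
 \tilde I_0=\frac{S_0}{2\pi}-G(\mathbf I)+O(w_0^{-1}).
 \label{recover}
\end{equation}
As either family of 2-torus POs approaches $S^+$, we obtain
$w_i/w_0\to\alpha_i$, $2\pi\tilde I_0\to S_0$, and $\tilde I_i\to0$. These are
criteria (i)--(iii).

One level higher, compare a 3-torus PO $\mathbf w$ with a 2-torus PO
$\mathbf w'$ in which mode $j$ is not excited, and put
\[
 \Delta=|\mathbf I(\mathbf w)-\mathbf I(\mathbf w')|+1/w_0+1/w_0' .
\]
By (C), the ratio $w_j/w_0$ differs by $O(\Delta)$ from the transverse
stability angle of the 2-torus PO, counted with its full turns and divided by
$2\pi w_0'$. By (\ref{recover}), the two action variables along the 2-torus
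agree up to $O(\Delta)$, and $\tilde I_j=O(\Delta)$. The three criteria thus
hold at this level as well. The ratios $(w_1/w_0,w_2/w_0)$ of the 3-torus POs
fill a single wedge, whose two edges are traced by $T_2^{\rm p}$ and
$T_2^{\rm n}$. Close to $S^+$, the 3-torus POs organized by these two families
therefore belong to one family.

In summary, we have proved that $S^+$ is stable throughout the strong-field
region (\ref{region}) and that, apart from countably many energies for each
field, it organizes two families of 2-torus POs, which organize the 3-torus
POs. Since $\det M\ne0$, the Kolmogorov-Arnold-Moser theorem \cite{Arnold} also
gives a set of invariant 3-tori of positive measure around $S^+$, even above
the ionization threshold. With $b\to-b$, the proofs of (B) and (C) apply to
$S^-$ on the interval of energies, unbounded below, on which its stability
eigenvalues remain non-real. We have no explicit bound for that interval. We
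have also not located the exceptional energies or estimated how large $w_0$
must be. The continuation of the families from $S^+$ all the way to $S^-$
remains a numerical finding.

\end{document}
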